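# The p-adic valuation of Weil sums of binomials over large fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F$ be a field of order $q=p^n$ with canonical additive character $\psi$, and let $\gcd(d,q-1)=1$. Put
$$W_{F,d}(a)=\sum_{x\in F}\psi(x^d-ax),\qquad V_{F,d}=\min_{a\in F}\operatorname{val}_pW_{F,d}(a).$$
The exponent $d$ is *degenerate* over a subfield $K$ if it is congruent to a power of $p$ modulo $|K|-1$.

**Known results.** For $d$ nondegenerate over $F$, Katz, Langevin, Lee and Sapozhnikov [KLLS] proved $V_{F,d}\le 2n/3$. They proved $V_{F,d}\le n/2$ if $n$ is a power of $2$ (building on [AKL]) or if $d\not\equiv1\pmod{p-1}$.

If $n$ has least odd prime divisor $\ell$, exponents of Gold, Kasami, Welch, Helleseth and Trachtenberg give $V_{F,d}=\frac{\ell+1}{2\ell}n$ [KLLS, Lemma 3.2]. The *Upper Bound Conjecture* [KLLS, Conjecture 6.1] says that this is the maximum over nondegenerate $d$. It was checked by computer for $q<10^{13}$. To my knowledge, $2n/3$ has remained the best general bound for every $\ell\ge5$. See [K] for a survey.

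**New results.** We show that a valuation substantially above $n/2$ must come from a subfield.

**Theorem.** For every $\varepsilon>0$ there is $q_0(\varepsilon)$, independent of $p$, with the following property. Suppose that $q>q_0(\varepsilon)$, that $d$ is nondegenerate over $F$, and that $V_{F,d}\ge(\frac12+\varepsilon)n$. Then $d$ is degenerate over a proper subfield $K$ such that $[F:K]$ is odd and
$$V_{F,d}\le\frac{n+[K:\mathbb F_p]}2 .$$

**Corollary.** Let $V_F$ be the maximum of $V_{F,d}$ over nondegenerate $d$.

1. For each odd prime $\ell$, we have $V_F=\frac{\ell+1}{2\ell}n$ for all but finitely many fields whose degree has least odd prime divisor $\ell$.
2. We have $V_F\le 3n/5$ for all but finitely many fields with $3\nmid n$.
3. As $q\to\infty$ with $n$ not a power of $2$, we have $V_F=\big(\frac{\ell+1}{2\ell}+o(1)\big)n$, uniformly in $p$ and $\ell$.
4. For a set of degrees $n$ of natural density one, the Upper Bound Conjecture holds in every characteristic.

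*Proof.* For $q>q_0(\varepsilon)$, the Theorem gives $V_F/n\le\max(\frac12+\varepsilon,\frac{\ell+1}{2\ell})$. Together with the known results, this proves 1–3. Taking $\varepsilon=1/(2L)$ shows that the conjecture holds, for every $p$, for all large $n$ having an odd prime factor at most $L$. The density of these $n$ tends to $1$ as $L\to\infty$. ∎

The proof gives no explicit $q_0$, and the conjecture remains open for finitely many fields for each $\ell\ge 5$. For example, when $p=2$ and $n$ is prime we obtain $V_F=(\frac12+o(1))n$, rather than exactly $(n+1)/2$.

**Method.** Section 3 uses base-$p$ digits to show that the exponent has bounded algebraic complexity. Section 4 realizes the graph of $x^d$ inside a torus of bounded dimension. Sections 5 and 6 study the Fourier transform of its intersection complex. The stratification argument follows Katz–Laumon [KL], and the comparison with the Radon transform is Brylinski's [Br]. The idea that a linear space in a toric variety yields a Cayley structure, used in Lemma 10, appears in work of Ito [I].

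## 2. Preliminaries

For $a\in\mathbb Z/(q-1)$, let $\langle a\rangle$ be the fractional part of $a/(q-1)$, and put
$$w(a)=\frac1n\sum_{i=0}^{n-1}\langle p^ia\rangle .$$
This is the base-$p$ digit sum of $a$ divided by $n(p-1)$. It is subadditive, and $w(a)+w(-a)=1$ for $a\neq0$. We use four known facts.

* **(K1)** For $q>2$, we have $V_{F,d}/n=\min_{a\ne0}(w(a)+w(-da))$. Also $V_{F,d}\le n$, with equality only for degenerate $d$ [KLLS, 2.9, 2.10].
* **(K2)** $V_{F,d}$ is unchanged under $d\mapsto pd$ and $d\mapsto d^{-1}$. For a subfield $K$, we have $V_{F,d}\le[F:K]V_{K,d}$ [KLLS, 2.2, 2.3, 2.7].
* **(K3)** If $V_{F,d}>n/2$, then $d\equiv1\pmod{p-1}$ [KLLS, 1.1], and hence every $W_{F,d}(a)$ is a rational integer [H, Theorem 4.2].
* **(K4)** If $[L:K]=2$ and $d$ is degenerate over $K$ but not over $L$, then $V_{L,d}=[K:\mathbb F_p]$ [AKL, Corollary 4.4].

Fix $\varepsilon>0$. An *$\varepsilon$-sequence* is a sequence of pairs $(F,d)$ with $q\to\infty$, $d$ nondegenerate, and $V:=V_{F,d}\ge(\frac12+\varepsilon)n$.

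Fix a nonprincipal ultrafilter on $\mathbb N$. Limits and "almost all" refer to this ultrafilter, and we suppress the index. It suffices to prove the conclusion of the Theorem for almost all terms of an arbitrary $\varepsilon$-sequence. Assertions about individual fields below are meant for almost all terms. Implied constants may depend on the sequence, but not on the term.

We may assume that either $p$ is constant or $p\to\infty$. By (K1),
$$w(da)\le w(a)+\tfrac12-\varepsilon\qquad\text{for all }a\in\mathbb Z/(q-1).\tag{1}$$

Let $\mathcal A$ be the ultraproduct of the rings $\mathbb Z/(q-1)$, so that $d\in\mathcal A^\times$. Let $\Pi\subset\mathcal A^\times$ be the ultraproduct of the groups of powers of $p$, and let $\mathcal R\subset\mathcal A$ be its $\mathbb Z$-span. Thus an element of $\mathcal R$ is a sum of boundedly many signed powers of $p$. Call it *positive* if it is a sum of elements of $\Pi$.

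Put $\Pi_0=p^{\mathbb Z}$ if $p$ is constant, and $\Pi_0=\{1\}$ if $p\to\infty$.

**Lemma 1.** Elements $g_1,\dots,g_r\in\Pi$ in distinct cosets of $\Pi_0$ are linearly independent over $\mathbb Z$. In particular, $\mathcal R$ is torsion-free.

*Proof.* Suppose that $\sum c_ig_i=0$ with all $c_i\ne0$. After dividing by $g_1$ and reordering, $g_i=p^{\alpha_i}$ with $0=\alpha_1<\dots<\alpha_r<\alpha_{r+1}:=n$. As the cosets are distinct, $p^{\alpha_{i+1}-\alpha_i}\to\infty$ for each $i$. The integer $\sum c_ip^{\alpha_i}$ is therefore nonzero and $o(q)$, so it is not divisible by $q-1$. ∎

## 3. The shape of the exponent

**Lemma 2.** There is an integer $t\ge1$ with $td\in\mathcal R$ and $td^{-1}\in\mathcal R$.

*Proof.* By (K2) it suffices to treat $d$. Let $a=\sum_{j<n}a_jp^j$, where the $a_j$ are independent geometric random variables on $\{0,1,2,\dots\}$ with mean $\lambda=\varepsilon(p-1)/2$. Then $\mathbb E\,w(a)\le\varepsilon/2$. The law of $a$ modulo $q-1$ is invariant under multiplication by $p$, so (1) gives
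$$\mathbb E\langle da\rangle=\mathbb E\,w(da)\le\tfrac12-\tfrac\varepsilon2 .$$
Hence the limiting law of $\langle da\rangle$ on $\mathbb R/\mathbb Z$ is not uniform. So $|\mathbb E\,e^{2\pi it\langle da\rangle}|$ has a positive limit for some fixed $t\ge1$.

Choose $\delta_j\in[-\frac12,\frac12)$ congruent to $tdp^j/(q-1)$ modulo $1$. Then
$$|\mathbb E\,e^{2\pi it\langle da\rangle}|^{-2}=\prod_{j<n}\big(1+4\lambda(1+\lambda)\sin^2\pi\delta_j\big)\ge16\lambda^2\sum_{j<n}\delta_j^2 .$$
Thus $p^2\sum_{j<n}\delta_j^2$ is bounded. The numbers $c_j=p\delta_{j-1}-\delta_j$, for $1\le j\le n$, are integers, and $\sum|c_j|\le\sum c_j^2$ is bounded. Finally,
$$\sum_{j=1}^nc_jp^{n-j}=(q-1)\delta_0\equiv td\pmod{q-1}.\qquad∎$$

Put $D=(td)/t$, a unit of $\mathcal R\otimes\mathbb Q$. Since $\mathcal A$ may have torsion, we must compare $D$ with $d$.

**Lemma 3.** If $y\in\mathcal R$ and $Dy\in\mathcal R$, then $dy=Dy$ in $\mathcal A$.

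*Proof.* The element $h=dy-Dy$ satisfies $th=0$. Suppose that $h\ne0$. Choose positive $y_\pm\equiv\pm y\pmod{t\mathcal R}$. Then $w(y_\pm)\to0$, and $dy_\pm=\pm h+x_\pm$ with $x_\pm\in\mathcal R$.

Every $\langle\pm p^ih\rangle$ lies in $[1/t,1-1/t]$. The distance from $\langle p^ix_\pm\rangle$ to $\mathbb Z$, averaged over $i$, is $O(1/(n(p-1)))$ and so tends to $0$. Hence
$$w(dy_+)+w(dy_-)=w(h)+w(-h)+o(1)=1+o(1),$$
contradicting (1). ∎

**Lemma 4.** Let $A\in\mathcal R$ be positive. Suppose that $dA=\sum_{i=1}^rc_ig_i$, where the $c_i$ are nonzero integers and the $g_i\in\Pi$ lie in distinct cosets of $\Pi_0$. Then at most $(\frac12-\varepsilon)r$ of the $c_i$ are negative.

*Proof.* Fix an integer $J$. Let $\xi=\sum_{j<n}\xi_jp^j$ have independent digits, distributed as follows, and put $\theta_i=\langle g_i\xi\rangle$.

* If $p$ is constant, let $\xi_j=1$ with probability $1/J$, and $\xi_j=0$ otherwise. The $\theta_i$ converge jointly in law to independent, identically distributed variables. The position of the first nonzero digit of each is geometric with mean $J$.
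* If $p\to\infty$, let $\xi_j$ be uniform on $\{2,4,\dots,2^J\}$. The $p\theta_i$ converge jointly in law to independent uniform variables on this set.

Take the limit along the sequence, and then let $J\to\infty$. In both cases $\mathbb E\,w(A\xi)\ll\mathbb E\,w(\xi)\to0$.

With probability tending to $1$, all the $\theta_i$ are arbitrarily small, and one of them exceeds all the others by an arbitrarily large factor. Each index is equally likely to be the dominant one. When its coefficient $c_i$ is negative, the fractional part of $\sum c_i\theta_i$ is close to $1$.

Thus in the limit $\mathbb E\,w(dA\xi)=\mathbb E\langle dA\xi\rangle$ is at least the proportion of negative $c_i$. Now apply (1). ∎

Call a subgroup $G\subset\Pi$ *adapted* if it contains $\Pi_0$ with finite index and, for some $t\ge1$, its $\mathbb Z$-span contains $td$ and $td^{-1}$.

**Lemma 5.** After multiplying $d$ by an element of $\Pi$, there is an adapted group.

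*Proof.* The terms of $D$ and $D^{-1}$, together with $\Pi_0$, generate a group $G\times\mathbb Z^r$ with $G/\Pi_0$ finite. Let $R$ be the $\mathbb Q$-span of $G$, with a basis $g_1,\dots,g_m$ of coset representatives. By Lemma 1, $D$ is a unit of the Laurent polynomial ring $R[X_1^{\pm1},\dots,X_r^{\pm1}]$. Write $D=\sum_\gamma D_\gamma X^\gamma$. It suffices to show that only one $D_\gamma$ is nonzero, so suppose otherwise.

Extend the inclusion $\Pi_0\subset\mathbb R_{>0}$ to a homomorphism $\chi:G\to\mathbb R_{>0}$, and then to a ring homomorphism $R\to\mathbb R$. Units of a Laurent polynomial ring over $\mathbb R$ are monomials, so $\chi(D_\gamma)\ne0$ for exactly one $\gamma$.

Choose a linear form $L:\mathbb Z^r\to\mathbb Z$ that is injective on the support of $D$. Replacing $L$ by $-L$ if necessary, its minimum on the support occurs at some $\gamma_0$ with $\chi(D_{\gamma_0})=0$.

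The element $e=\sum\chi(g_i)^{-1}g_i\in R\otimes\mathbb R$ has positive coordinates and satisfies $ge=\chi(g)e$ for $g\in G$. Hence $D_{\gamma_0}e=0$.

The nonzero ideal $D_{\gamma_0}R$ is stable under $G$, which permutes the coordinate axes transitively. It therefore contains an element $D_{\gamma_0}y$ with no zero coordinate. Changing the sign of $y$ if necessary, at least $m/2$ of these coordinates are negative. Take a rational approximation $A_0$ to $e+\eta y$, with $\eta>0$ small. Then $A_0$ has positive coordinates, while $D_{\gamma_0}A_0$ has at least $m/2$ negative coordinates.

For large integers $B$ and $J$, put
$$A=A_0\sum_{\beta\in\{1,\dots,J\}^r}B^{L(\beta)}X^\beta .$$
For each $\beta$ in this box, the coefficient of $X^{\beta+\gamma_0}$ in $DA$ is $B^{L(\beta)}(D_{\gamma_0}A_0+O(1/B))$. So $DA$ has at least $mJ^r/2$ negative coordinates, out of at most $m(J+O(1))^r$ nonzero ones.

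Clear denominators, so that $A$ is positive and $DA$ has integer coordinates. Lemma 3 gives $dA=DA$, which contradicts Lemma 4 for large $J$. ∎

## 4. A torus

Fix any adapted group $G$, and let $R$ be its $\mathbb Q$-span, so that $D\in R^\times$. Let $Z$ be the torsion subgroup of $G$. It is finite, and we identify it with a subgroup of $\operatorname{Gal}(F/\mathbb F_p)$.

For a subgroup $Z'\subset Z$, put $\Sigma_{Z'}=\sum_{z\in Z'}z$. It is represented by the integers $(q-1)/(|F^{Z'}|-1)$. Lemmas 1 and 3 therefore give
$$d\text{ is degenerate over }F^{Z'}\iff D\Sigma_{Z'}\in G\,\Sigma_{Z'}.\tag{2}$$

If $p$ is constant, write $G=\varpi^{\mathbb Z}\times Z$ with $p\in\varpi^bZ$ and $b\ge1$. If $p\to\infty$, then $G=Z$. In that case let $b=1$, and for each term of the sequence let $\varpi$ be the scalar $p\in\mathbb Q\subset R$. In both cases
$$\mathcal B=\{\varpi^iz:0\le i<b,\ z\in Z\}$$
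is a basis of $R$, and its $\mathbb Z$-span $R_0$ is a ring. We call $i$ the *level* of $\varpi^iz$. Put
$$m=|\mathcal B|=b|Z|,\qquad Q=q^{1/m},\qquad M=R_0+DR_0 .$$

The lattice $M$ has rank $m$ and does not depend on the term. By finite generation, evaluation at almost every term is a ring homomorphism $\operatorname{ev}:R_0\to\mathbb Z/(q-1)$. By Lemma 3 it extends to an $R_0$-linear map on $M$ with $\operatorname{ev}(D)=d$.

Evaluation maps $\varpi^{\mathbb Z}\times Z$ onto the group of powers of $p$, which has order $n$, and is injective on $Z$. Its kernel is therefore generated by an element $\Phi\in\varpi^{n/|Z|}Z$. Since $\Phi$ and $p$ generate $\varpi^{\mathbb Z}\times Z$, multiplication by $\Phi$ permutes the $m$ cosets of $p^{\mathbb Z}$ cyclically. Comparing exponents of $\varpi$ gives $\Phi^m=q$.

Thus $\Phi$ has characteristic polynomial $X^m-q$ on $R$, and $(\Phi-1)M$ has index $q-1$ in $M$. Consequently
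$$\operatorname{ev}:M/(\Phi-1)M\xrightarrow{\ \sim\ }\mathbb Z/(q-1).\tag{3}$$

Let $\mathbb A$ be affine $2m$-space over $\mathbb F_p$, with coordinates $x_g,y_g$ for $g\in\mathcal B$. Let $H$ be the split torus with character group $M$. Embed it in $\mathbb G_m^{2m}\subset\mathbb A$ by letting $x_g$ and $y_g$ be the characters $g$ and $Dg$. Points will be taken over $\overline{\mathbb F}_p$.

For $j\ge0$, set $x_{p^jg}=x_g^{p^j}$ and $y_{p^jg}=y_g^{p^j}$. Each $\gamma=\varpi^iz$ with $i\ge0$ acts on $\mathbb A$ by
$$\gamma^*x_g=x_{\gamma g},\qquad\gamma^*y_g=y_{\gamma g}.$$
These maps are universal homeomorphisms preserving $H$. The element $p$ acts as Frobenius, and $Z$ acts by permuting coordinates. Let the same formulas define an action on the dual space $\mathbb A^\vee$, in the dual coordinates.

The coordinates $(x_1,y_1)$ identify the fixed points of $\Phi$ on $\mathbb A$ with $F^2$. The same holds on $\mathbb A^\vee$. By (3),
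$$H^\Phi=\{(x,x^d):x\in F^\times\}.$$

The only other possible fixed point in the closure $\overline H$ is the origin. Indeed, at a nonzero fixed point either all $x_g$ or all $y_g$ are nonzero. Since $\mathcal B$ and $D\mathcal B$ are both bases of $R$, a power of each coordinate on $H$ is a Laurent monomial in either family. So all coordinates are nonzero at such a point of $\overline H$.

The components of $\Phi$ have degree $Q$ if $b=1$, and at most $pQ$ otherwise. This is $O(Q)$ in both cases. Bézout's inequality therefore gives
$$|X\cap(\mathbb A^\vee)^\Phi|\ll\deg(X)\,Q^{\dim X}\tag{4}$$
for every irreducible closed $X\subset\mathbb A^\vee$.

## 5. The Fourier transform

We use $\ell'$-adic sheaves for an auxiliary prime $\ell'\ne p$. Let $P$ be the intersection complex of $\overline H$, equal on $H$ to the constant sheaf shifted by $[m]$. Let
$$\mathcal F=R\mathrm{pr}_{2!}\big(\mathrm{pr}_1^*P\otimes\mathcal L_\psi(\mathbf u\cdot\mathbf x)\big)$$
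be its unshifted Fourier transform on $\mathbb A^\vee$. We use the following results.

**(S1)** [BBD, KL] The complex $\mathcal F[2m]$ is a geometrically irreducible perverse sheaf, and $\mathcal F$ is pure of weight $m$.

Its support $Y$ is thus irreducible, say of codimension $c$. Let $Y^\circ$ be the largest smooth open subset of $Y$ on which $\mathcal F$ is lisse. There $\mathcal F=\mathcal L[-c]$, with $\mathcal L$ pure of weight $m+c$ and of some rank $\rho\ge1$. The sheaf $\mathcal H^i(\mathcal F)$ has weights at most $m+i$. It vanishes for $i<c$, and its support has dimension less than $2m-i$ for $i>c$.

**(S2)** [QST, §§6–7] The stalks of $\mathcal F$ have bounded total dimension. Moreover, $\mathbb A^\vee$ has a partition into boundedly many smooth irreducible strata of bounded degree on which all $\mathcal H^i(\mathcal F)$ are lisse.

These bounds are independent of $p$ because the monomials defining $H$ are. They come from the complexity bounds for middle extensions and Fourier transforms, and the bound on the degree of the non-lisse locus. For constant $p$ the statement is just constructibility.

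**(S3)** (Fujiwara's theorem, in the form [Va, Theorem 2.3.2].) Let $\gamma$ be a proper endomorphism of a variety over $\mathbb F_p$, and let $j$ exceed a bound depending only on $\gamma$. Then, for any constructible complex with an action of $\gamma\circ\mathrm{Frob}_p^j$, the trace on compactly supported cohomology is the sum of the traces on the stalks at the fixed points.

Each $\gamma$ from Section 4 acts on $P$, since it is a universal homeomorphism preserving $H$. Numbering the $2m$ coordinates by $j$, we have, for some $e_j\ge 0$,
$$\gamma\mathbf u\cdot\gamma\mathbf x=\sum_j(\mathbf u_j\mathbf x_j)^{p^{e_j}}=\mathbf u\cdot\mathbf x+f^p-f,\qquad f=\sum_j\sum_{0\le i<e_j}(\mathbf u_j\mathbf x_j)^{p^i}.$$
So $\gamma$ lifts to the Artin–Schreier cover $s^p-s=\mathbf u\cdot\mathbf x$ by $s\mapsto s+f$. Hence $\gamma^*\mathcal F\cong\mathcal F$, and **$Y$ is stable under $\varpi$ and $Z$**.

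For $\gamma=\Phi$, the $m$-th iterate of this lift is the $q$-power Frobenius. An eigenvalue of $\Phi$ of weight $i$ therefore has absolute value $Q^{i/2}$. At fixed points $\mathbf u=(u,v)$ and $\mathbf x=(x,y)$ we have $f=\operatorname{Tr}_{F/\mathbb F_p}(ux+vy)$.

The trace formula applies to $\Phi$. If $b=1$, then $\Phi$ is the Frobenius of a twisted $\mathbb F_Q$-structure, and we use Grothendieck's formula. If $b>1$, then $p$ is constant and $\Phi=p^j\gamma$ with $\gamma\in\mathcal B$ and $j\to\infty$, and we use (S3). We obtain
$$T(\mathbf u):=(-1)^m\operatorname{tr}(\Phi,\mathcal F_{\mathbf u})=S(u,v)+\kappa,\qquad S(u,v)=\sum_{x\in F}\psi(ux+vx^d),$$
where $\kappa$ accounts for the origin and does not depend on $\mathbf u$.

Each $S(u,v)$ is $0$, $q$, or a value of $W_{F,d}$. By (K3), **it is an integer divisible by $p^V\ge q^{1/2+\varepsilon}$**.

**Lemma 6.** We have $c\ge1$ and $\kappa=0$, and $Y^\circ$ contains a fixed point of $\Phi$.

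*Proof.* All sums here are over fixed points. Parseval's identity gives $\sum|S|^2=q^3$ and
$$\sum|S+\kappa'|^2\ge q^2(q-1)\qquad\text{for every }\kappa'\in\mathbb C.\tag{5}$$

Consider a stratum on which $\mathcal H^i(\mathcal F)\neq0$, other than the one dense in $Y$. By (S1) its dimension is at most $2m-i-1$. So (S1), (S2) and (4) give
$$\sum_{\mathbf u\notin Y^\circ}|T(\mathbf u)|^2\ll\sum_iQ^{2m-i-1}Q^{m+i}\ll q^3/Q.\tag{6}$$
Comparison with (5) shows that $Y^\circ$ contains a fixed point.

Suppose that $c=0$. On $Y^\circ$ we have $T\ll\sqrt q$, while differences of values of $T$ are integers divisible by $p^V$. So $T$ equals a constant $T_0\ll\sqrt q$ there. Only $O(q^2/Q)$ fixed points lie outside $Y^\circ$. Hence (6) gives $\sum|T-T_0|^2\ll q^3/Q$, contradicting (5).

So $c\ge1$, and $S=-\kappa$ at all but $O(q^2/Q)$ fixed points. From $\sum|S|^2=q^3$ we get $\kappa\ll\sqrt q$. As $\kappa$ is an integer divisible by $p^V$, it is zero. ∎

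For a general point of $Y$, let $N\subset\mathbb A$ be the conormal space of $Y$ at that point. It is a linear subspace of dimension $c$. Let $N_i$ consist of the vectors in $N$ whose coordinates of level less than $i$ vanish.

**Lemma 7.** We have $b\mid c$, and $\dim N_i=(b-i)c/b$ for $0\le i\le b$.

*Proof.* Let $E=\overline{\mathbb F}_p(Y)$ and $E_i=(\varpi^*)^iE$. Then $E_b=E^p$, and $E_i$ is generated over $E^p$ by the coordinates of level at least $i$. The degrees $[E_i:E_{i+1}]$ are all equal, and their product is $p^{\dim Y}$. Hence $b$ divides $\dim Y=2m-c$, so $b\mid c$, and
$$[E_i:E^p]=p^{(b-i)(2m-c)/b}.$$
The differentials of the coordinates of level at least $i$ therefore span a space of dimension $(b-i)(2m-c)/b$. There are $2m(b-i)/b$ such coordinates, and $N_i$ is the space of linear relations among their differentials. ∎

**Lemma 8.** The exponent $d$ is degenerate over $F^Z$.

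*Proof.* We first show that $Z\neq1$, for any $\varepsilon$-sequence and any adapted group. If $Z=1$, then $m=b$, so $\dim Y\le m$ by Lemmas 6 and 7. By (4), $S$ is nonzero at only $O(q)$ points. Since $S(\lambda u,\lambda^dv)=S(u,v)$ for $\lambda\in F^\times$, the set $U=\{u:S(u,1)\ne0\}$ has bounded size.

Choose $\lambda\in F^\times$ such that $1+\lambda^d\ne0$ and the sums $u+\lambda u'$, for $u,u'\in U$, are distinct. Expand both sides of
$$\psi(x^d)\,\psi((\lambda x)^d)=\psi((1+\lambda^d)x^d)$$
in additive characters. Counting terms gives $|U|^2=|U|$. So $\psi(x^d)$ is a single additive character and $V=n$, contrary to (K1).

Now let $K=F^Z$, and suppose that $d$ is nondegenerate over $K$. By (K2), the pairs $(K,d)$ form an $\varepsilon$-sequence. Reduction modulo $|K|-1$ has kernel $Z$ on $\Pi$, and it sends $G$ to an adapted group for this new sequence. That group is $G/Z$, which is torsion-free. This contradicts the first part. ∎

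## 6. The generic rank is one

By Lemma 8 and (2), we may multiply $d$ by an element of $G$ so that
$$D\Sigma_Z=\Sigma_Z.$$
The group $G$ is still adapted, and we apply Sections 4 and 5 to this exponent. For each level $i$,
$$\prod_{z\in Z}x_{\varpi^iz}=\prod_{z\in Z}y_{\varpi^iz}\qquad\text{on }\overline H.\tag{7}$$

Let $\sigma:R\to\mathbb Q$ be the sum of the coordinates in the basis $\mathcal B$. Since $\sigma(\Sigma_Zx)=|Z|\sigma(x)$, we have $\sigma(Dx)=\sigma(x)$. Thus $\sigma$ is a cocharacter of $H$ with value $1$ on all $2m$ coordinates. So $H$ contains the scalars, and $\overline H$ and $Y$ are cones. Also $Y\neq\{0\}$, since $S$ is not supported at the origin.

Let $\mathbb P$ and $\mathbb P^\vee$ be the projectivizations of $\mathbb A$ and $\mathbb A^\vee$. The incidence variety $I\subset\mathbb P\times\mathbb P^\vee$ is the projectivized cotangent bundle of both. Write $\operatorname{Rad}=R\mathrm{pr}_{2*}\mathrm{pr}_1^*$ for the Radon transform along $I$. We use the theory of Beilinson and Saito.

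**(S4)** [Sa, §§5, 7] A constructible complex on a smooth variety has a characteristic cycle in the cotangent bundle. This cycle is local, is additive on the Grothendieck group, and lies over the support. For a lisse sheaf of rank $r$ on a smooth closed subvariety, it is $\pm r$ times the conormal bundle. For a complex $\mathcal K$ on $\mathbb P$, the projectivized characteristic cycles of $\mathcal K$ and $\operatorname{Rad}\mathcal K$ agree up to sign as cycles on $I$.

The last assertion is [Sa, Corollaries 7.5, 7.12]. For $\ell'$-adic coefficients see [UYZ, §5] and [Zh, Proposition 5.3].

**Lemma 9.** At a general point of $Y$ we have $N\subset\overline H$, and no coordinate of level $i$ vanishes identically on $N_i$. Moreover, $\rho=1$.

*Proof.* Let $P'$ be the intersection complex of $\mathbb P\overline H$. Away from the origin, $P$ is the pullback of $P'[1]$.

Compute $\mathcal F$ by first integrating along the lines through the origin. On such a line, the compactly supported cohomology of $\mathcal L_\psi(\mathbf u\cdot\mathbf x)$ vanishes unless $\mathbf u$ annihilates the line, in which case it is one-dimensional. The origin contributes only constant complexes. Thus, in the geometric Grothendieck group of $\mathbb A^\vee\setminus\{0\}$, the class of $\mathcal F$ is minus the pullback of that of $\operatorname{Rad}P'$, plus a constant class.

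It follows that, near a general point of $\mathbb PY$, the class of $\operatorname{Rad}P'$ is a constant class plus or minus a lisse sheaf of rank $\rho$ on $\mathbb PY$. Let $C_Y\subset I$ be the projectivized conormal variety of $\mathbb PY$. It is nonempty because $c\ge1$. By (S4), it occurs with multiplicity $\pm\rho$ in the projectivized characteristic cycle of $P'$. In particular it lies over $\mathbb P\overline H$, so $N\subset\overline H$.

The set of coordinates that do not vanish identically on $N_i$ is independent of the general point, and hence is $Z$-stable. By Lemma 7 it contains a coordinate of level $i$. So it contains all the $x$-coordinates or all the $y$-coordinates of that level. By (7) it contains both families.

Consequently a general vector of $N$ has no zero coordinate and lies in $H$. Thus $C_Y$ meets the part of $I$ above $\mathbb PH$. But $\mathbb PH$ is smooth, and $P'$ is a shifted constant sheaf of rank one there. Above $\mathbb PH$, its characteristic cycle therefore has a single component, of multiplicity $\pm1$. Hence $\rho=1$. ∎

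**Lemma 10.** There is a subgroup $Z'\subset Z$ such that $d$ is degenerate over $F^{Z'}$ and $c\le m/|Z'|$.

*Proof.* The $2m$ coordinates restrict to nonzero linear forms on $N$. Partition them into classes of proportional forms. There are at least $\dim N=c$ classes. The partition is independent of the general point, so $Z$ permutes the classes.

Each class lies in a single level. Indeed, if $i<i'$, a coordinate of level $i$ vanishes on $N_{i'}$, whereas by Lemma 9 one of level $i'$ does not.

Every character in $M$ restricts to a nonzero rational function on $N$. For a class $C$, take the order of vanishing along the hyperplane of $N$ defined by $C$. This gives a homomorphism $\phi_C:M\to\mathbb Z$, equal to $1$ on the coordinates in $C$ and to $0$ on the others. Extend it linearly to $R$.

Since $\mathcal B$ and $D\mathcal B$ both span $R$, the class $C$ contains coordinates from both families. Let $Z'$ be its stabilizer. As $Z$ acts simply transitively on each family within a level,
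$$C=\{x_g:g\in g_1Z'\}\cup\{y_g:g\in g_2Z'\}$$
for some $g_1,g_2\in\mathcal B$. Choose $C$ with $|Z'|$ minimal. Then there are at most $m/|Z'|$ classes, so $c\le m/|Z'|$.

Let $\tau(x)$ be the coefficient of $1$ in $x\in R$. The coefficient of $g\in\mathcal B$ is then $\tau(g^{-1}x)$. The description of $C$ says that
$$\phi_C(x)=\tau(g_1^{-1}\Sigma_{Z'}x),\qquad\phi_C(Dx)=\tau(g_2^{-1}\Sigma_{Z'}x)$$
for all $x\in R$. The pairing $(x,y)\mapsto\tau(xy)$ is nondegenerate, so $D\Sigma_{Z'}=g_1g_2^{-1}\Sigma_{Z'}$. Now apply (2). ∎

**Proof of the Theorem.** By Lemma 6, $Y^\circ$ contains a fixed point $(u,v)$, and $S=T$. By Lemma 9 and (S1), the stalk of $\mathcal F$ there is one-dimensional of weight $m+c$. So $|S(u,v)|=Q^{(m+c)/2}$. This is a nonzero integer divisible by $p^V$. Lemma 10 gives
$$V\le\frac n2+\frac{nc}{2m}\le\frac{n+[F^{Z'}:\mathbb F_p]}2 .$$

Let $K$ be the largest subfield of $F$ obtained from $F^{Z'}$ by a tower of quadratic extensions. Then $[F:K]$ is odd and $V\le(n+[K:\mathbb F_p])/2$.

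If $d$ ceased to be degenerate at some step of this tower, (K4) and (K2) would give $V\le n/2$. So $d$ is degenerate over $K$. Finally, $K\ne F$ because $d$ is nondegenerate over $F$. ∎

## References

[AKL] Y. Aubry, D. J. Katz, P. Langevin, *Cyclotomy of Weil sums of binomials*, J. Number Theory 154 (2015).

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[Br] J.-L. Brylinski, *Transformations canoniques, dualité projective, théorie de Lefschetz, transformations de Fourier et sommes trigonométriques*, Astérisque 140–141 (1986).

[H] T. Helleseth, *Some results about the cross-correlation function between two maximal linear sequences*, Discrete Math. 16 (1976).

[I] A. Ito, *Algebro-geometric characterization of Cayley polytopes*, Adv. Math. 270 (2015).

[K] D. J. Katz, *Weil sums of binomials: properties, applications, and open problems*, arXiv:1805.10452.

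[KL] N. M. Katz, G. Laumon, *Transformation de Fourier et majoration de sommes exponentielles*, Publ. Math. IHÉS 62 (1985).

[KLLS] D. J. Katz, P. Langevin, S. Lee, Y. Sapozhnikov, *The p-adic valuations of Weil sums of binomials*, arXiv:1608.04047.

[QST] W. Sawin, A. Forey, J. Fresán, E. Kowalski, *Quantitative sheaf theory*, J. Amer. Math. Soc. 36 (2023).

[Sa] T. Saito, *The characteristic cycle and the singular support of a constructible sheaf*, Invent. Math. 207 (2017).

[UYZ] N. Umezaki, E. Yang, Y. Zhao, *Characteristic class and the ε-factor of an étale sheaf*, Trans. Amer. Math. Soc. 373 (2020).

[Va] Y. Varshavsky, *Lefschetz–Verdier trace formula and a generalization of a theorem of Fujiwara*, Geom. Funct. Anal. 17 (2007).

[Zh] T. Zhou, *The Fourier transform and characteristic cycles of monodromic ℓ-adic sheaves*, arXiv:2404.01621.
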